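# Noisy Sorting Capacity with Pair-Dependent Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sorting of $n$ items from noisy comparisons when each pair of items has its own error probability. For every given assignment of error probabilities bounded away from $0$ and $1/2$, we determine the optimal expected number of queries up to a factor $1+o(1)$, and hence the noisy sorting capacity. The answer is the sum of a search cost, which is an integral of conditional entropies, and a verification cost. Our codes need only upper bounds on the error probabilities, and an adversary may choose the noise below those bounds. For a uniformly random ordering, the optimum has a closed form and is attained in polynomial time. When the pairs fall into several classes, the achievable query budgets form a Slepian–Wolf region. The codes also tolerate arbitrary forbidden comparisons between items whose ranks differ by more than a polylogarithmic amount.

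## I. Introduction

Sorting $n$ items takes $(1+o(1))n\log n$ reliable comparisons. If each answer is flipped with probability $p$, the order of growth is unchanged [2], so the effect of noise lies in the leading constant. Wang, Ghaddar, Zhu and Wang [1] defined the *rate* of an algorithm making $M$ queries as $n\log n/\mathsf E[M]$. They called the best rate compatible with vanishing error the *noisy sorting capacity*. Gu and Xu [3] showed that it equals

$$
\Big(\frac1{I(p)}+\frac1{D(p)}\Big)^{-1},\qquad I(p)=1-H(p),\quad D(p)=(1-2p)\log\frac{1-p}{p}. \tag{1}
$$

In applications, some pairs are harder to compare than others. The extension to a separate error probability for each pair is posed as an open problem in [1].

Neither the worst nor the average noise level gives the answer. Suppose that some pairs are *good*, with noise $p_1$, and that the others have noise $p_2>p_1$. If the good pairs form a balanced complete bipartite graph, then half of all pairs are good, yet the capacity is just (1) with $p=p_2$. If instead each pair is good independently with probability $n^{-a}$, where $0<a<1$, then almost no pair is good. We will see that the capacity nevertheless rises to

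$$
\Big(\frac{1-a}{I(p_1)}+\frac{a}{I(p_2)}+\frac1{D(p_2)}\Big)^{-1}. \tag{2}
$$

This paper finds the capacity for every arrangement of the noise.

### A. Related Work

Pair-dependent noise is the usual setting of active ranking [4], [5]. That literature treats unknown error probabilities and seeks the order of growth of the query complexity. To our knowledge, the leading constant has been determined only for a common error probability [3].

Without noise, Fredman [6] showed that an ordering from a known family can be identified within $O(n)$ comparisons of the information bound. Unequal noise resembles unequal prices for comparisons, which have been studied through competitive analysis [7], [8].

The extreme case of unequal prices is generalized sorting [9], in which some pairs cannot be compared. Khanna, Putterman and Song [10] recently solved its noiseless version with $O(n\log^4 n)$ expected comparisons. Daliri and Mackey [11] improved this to $O(n\log n)$.

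We borrow several ideas. The scheme of random pivots, buckets and repair is from [3], as is the use of a genie to separate two kinds of queries in the converse. Our search routine is a form of the Burnashev–Zigangirov algorithm [12], analyzed by a convexity argument in the style of [13]. Noisy search under a prior is also studied in [14].

### B. Main Contributions

A pair with noise $p$ supplies information at a cost of $1/I(p)$ queries per bit. It is natural to extract all the information held by the cheapest pairs, and then move on to the next cheapest. The difficulty is that the cheap pairs form an arbitrary graph. No edge of this graph need give a balanced query, and learning all its edges can take $\Omega(n^2)$ queries.

We show that the plan can nevertheless be carried out with a negligible loss, for every graph and every distribution of the ordering. The reason is that locating each item among a small random sample of its neighbors leaves only $O(n\log\log n)$ bits of uncertainty about the whole graph. We then prove a matching converse. The worst-case capacity, the closed form for random orderings and the capacity region all follow from these two bounds.

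### C. Paper Organization and Notation

Section II defines the problem and states the results. Sections III and IV prove the achievability and converse results, and Section V lists what remains open. Longer proofs of lemmas are in the Appendix.

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We fix $0<p_-\le p_+<1/2$ and write $c_+=1/I(p_+)$. Constants in $O(\cdot)$ depend only on $p_-$ and $p_+$, and $n$ is assumed large. For a target error probability $\delta\in(0,1/2]$, we write
$$\ell=\log(n/\delta).$$

## II. Problem Formulation and Main Results

### A. Noisy Sorting Problem

The items are labeled by $[n]$, and an ordering $\pi$ lists them from smallest to largest. A pair is *adjacent* if it has the form $\{\pi(i),\pi(i+1)\}$.

**Definition 1.** A *noise profile* $P=(p_e)$ assigns a number $p_e\in[p_-,p_+]$ to each pair $e$ of items. A query of $e$ returns the order of its two items, flipped independently with probability $p_e$. Under *bounded noise*, an adversary chooses the probability of each flip, which must be at most $p_e$ given the past.

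**Definition 2.** A *$\delta$-code* is an adaptive randomized algorithm that is given $P$ and, for every $\pi$, outputs $\pi$ with probability at least $1-\delta$. Its number of queries is denoted by $M$. We write $M^*(P,\delta)$ for the infimum of $\max_\pi\mathsf E_\pi[M]$ over all $\delta$-codes.

**Definition 3.** The *capacity* of a sequence of profiles $(P_n)$ is the supremum of all $R$ such that, for some $\delta_n\to0$, we have $M^*(P_n,\delta_n)\le n\log n/R$ for all large $n$.

For a graph $G$ on $[n]$, let $\pi_G$ be the orientation of $G$ in which every edge points to its larger endpoint. Put
$$
c_e=\frac1{I(p_e)},\qquad v_e=\frac1{D(p_e)},\qquad G_\lambda=\{e:c_e\le\lambda\},\qquad V(\pi)=\sum_{e\text{ adjacent in }\pi}v_e .
$$

**Definition 4.** Let $\Pi$ be a random ordering with distribution $\mu$. The *search cost* and the *verification cost* of $\mu$ are
$$
S(\mu)=\int_0^\infty H(\Pi\mid\Pi_{G_\lambda})\,d\lambda,\qquad V(\mu)=\mathsf E[V(\Pi)].
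$$
We set $\Lambda_\ell(P)=\max_\mu\{S(\mu)+\ell V(\mu)\}$.

The integrand is the information that cannot be obtained at a cost of $\lambda$ or less per bit. It vanishes for $\lambda\ge c_+$.

### B. Main Results

**Theorem 1 (Achievability).** For every $P$ and $\delta$,
$$M^*(P,\delta)\le\Lambda_\ell(P)+O\big(n\sqrt{\ell\log\ell}\big).$$
Moreover, for every $\mu$ there is a $\delta$-code with $\mathsf E[M]\le S(\mu)+\ell V(\mu)+O(n\sqrt{\ell\log\ell})$ when $\Pi\sim\mu$. Both statements also hold under bounded noise. If $P$ takes only $r$ values, the remainder can be replaced by $O(rn\log\ell)$.

**Theorem 2 (Converse).** For every $P$ and $\delta$,
$$M^*(P,\delta)\ge\Lambda_\ell(P)-O(n\log\ell+\delta n\ell).$$

Since $\Lambda_\ell(P)=\Theta(n\ell)$, the two bounds match as $\delta\to0$. In Definition 3 we may assume $\delta_n\ge1/\log n$, so that $\ell\sim\log n$. This gives the capacity.

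**Corollary 1.** The capacity of any sequence of profiles $(P_n)$ is
$$\liminf_{n\to\infty}\frac{n\log n}{\Lambda_{\log n}(P_n)}.$$

For a random ordering the answer is explicit. Let $c_u^{(1)}\le\dots\le c_u^{(n-1)}$ be the values $c_e$ of the pairs that contain item $u$.

**Theorem 3 (Uniform orderings).** If $\Pi$ is uniform, the least value of $\mathsf E[M]$ over all $\delta$-codes is
$$
\sum_{u=1}^n\sum_{k=1}^{n-1}c_u^{(k)}\log\frac{k+1}{k}+\frac{2\ell}{n}\sum_e v_e\ \pm\ O\big(n\sqrt{\ell\log\ell}+\delta n\ell\big).
$$
This value is attained by a code whose expected running time is polynomial in $n$ and $\ell$.

Queries can also be counted by class. Call $\mu$ *smooth* if exchanging an adjacent pair changes $\mu(\pi)$ by a factor of at most $2\ell$. The uniform distribution is smooth.

**Theorem 4 (Capacity region).** Let the pairs be partitioned into classes $E_1,\dots,E_r$, where $r\le\ell$ and class $j$ has noise $q_j$. Let $\mu$ be smooth, and let $a_j$ be the expected number of adjacent pairs in $E_j$. Consider the vectors $(m_1,\dots,m_r)$ for which some $\delta$-code makes at most $m_j$ expected queries in $E_j$ for every $j$. Up to $O(n\log\ell+\delta n\ell)$ in each coordinate, these are exactly the vectors satisfying
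$$
\sum_{j\in J}I(q_j)\Big(m_j-\frac{\ell a_j}{D(q_j)}\Big)\ \ge\ H\big(\Pi\mid \Pi_{\bigcup_{j\notin J}E_j}\big)\qquad\text{for all }J\subseteq[r].
$$

These are the Slepian–Wolf inequalities [15] for the correlated sources $\Pi_{E_1},\dots,\Pi_{E_r}$, after the cost of verification has been subtracted.

**Theorem 5 (Forbidden comparisons).** Suppose that only the edges of a graph $G$ can be queried, and put $c_e=\infty$ for $e\notin G$. Call $\pi$ *admissible* if any two items whose ranks differ by at most $\ell^7$ are joined in $G$. Then Theorem 1 holds with all orderings and distributions restricted to admissible ones. In particular,
$$\frac{n\log n}{I(p_+)}+\frac{n\ell}{D(p_+)}+O\big(n\sqrt{\ell\log\ell}\big)$$
expected queries suffice, whatever the graph $G$.

**Remark 1 (Two noise levels).** Let the edges of a graph $G$ have noise $p_1$ and the other pairs noise $p_2>p_1$. Write $c_i=1/I(p_i)$ and $v_i=1/D(p_i)$. Then
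$$S(\mu)=c_1H(\Pi)+(c_2-c_1)H(\Pi\mid\Pi_G).$$
Two bounds follow.

- Suppose $G$ has a proper coloring with at most $n^a$ colors, where $a<1$. Listing the color classes one after another, each in random order, gives $\Lambda_{\log n}\ge((1-a)c_2+v_2-o(1))\,n\log n$.
- Suppose $G$ has no independent set larger than $n^a$. By Dilworth's theorem, the partial order generated by $\Pi_G$ splits into at most $n^a$ chains, so $H(\Pi\mid\Pi_G)\le an\log n$. Hence $\Lambda_{\log n}\le((1-a)c_1+ac_2+v_2)\,n\log n$.

The first bound gives the bipartite example of Section I. A random graph of density $n^{-a}$ has degrees $n^{1-a+o(1)}$ and independence number $n^{a+o(1)}$ with high probability, so the second bound and Theorem 3 give (2).

For small $a$ the two bounds are separated by a constant factor. The two kinds of graphs cannot be distinguished in polynomial time unless $\mathrm{NP}\subseteq\mathrm{ZPP}$ [16]. One should therefore not expect an efficiently computable formula for the worst case.

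**Remark 2 (Unknown noise).** If nothing is known except that every pair has noise at most $p$, Theorems 1 and 2 show that the best guaranteed rate is (1).

They also cover the model of [1], with one unknown $p$. As in [1], query a single pair $n$ times. Add $n^{-1/3}$ to the frequency of the minority answer, use the result as the noise bound, and halt after at most $n^2$ queries. The bound lies in $[p,p+2n^{-1/3}]$ except with probability $e^{-\Omega(n^{1/3})}$, so the rate (1) is achieved.

### C. Detour: Noisy Searching

We use three subroutines, all of which work under bounded noise. The first is the tree search of Feige, Raghavan, Peleg and Upfal. Its analysis (see also [1, Lemma 7]) uses only a bound on the conditional probability of each wrong answer.

**Lemma 1 ([2]).** Let $\varepsilon\le1/2$. An item can be located among $m$ sorted items with error probability at most $\varepsilon$, always using $O(\log((m+1)/\varepsilon))$ queries. Consequently, $m$ items can be sorted with error probability at most $\varepsilon$, always using $O(m\log(m/\varepsilon))$ queries.

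The second is the *sequential test* of a pair $e$ with error $\varepsilon$. It queries $e$ until one answer leads by $k=\lceil\log\frac1\varepsilon/\log\frac{1-p_e}{p_e}\rceil$. By the gambler's ruin bounds, it errs with probability at most $\varepsilon$. Its expected length is at most
$$k/(1-2p_e)\le v_e\log(1/\varepsilon)+O(1).$$

The third searches at channel capacity under an arbitrary prior.

**Lemma 2.** Let $m<n$, and let $\nu$ be a distribution on $\{0,\dots,m\}$ with all values at least $1/(3n^2)$. Questions of the form "is $a\ge i$?" are answered with noise at most $p\in[p_-,p_+]$. There is an algorithm that, for every $a\in\{0,\dots,m\}$, outputs $a$ with probability at least $1-\ell^{-8}$ and asks at most
$$\frac1{I(p)}\log\frac1{\nu(a)}+O(\log\ell)$$
questions in expectation. Whatever the answers, it asks $O(\ell^9)$ questions.

The proof is in Appendix A.

## III. Proof of Achievability Results

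### A. Pivots Nearly Determine an Orientation

Fix $\pi$ and a graph $G$. Make each item a *pivot* independently with probability $\alpha$. Let $T(u)$ be the number of pivots that are joined to $u$ in $G$ and are smaller than $u$. The largest such pivot is the *anchor* of $u$. If there is none, the anchor is $-\infty$.

The vector $T$ and the order of the pivots determine all anchors. We predict $\pi_G$ by pointing each edge to the endpoint with the larger anchor, breaking ties by label. Let $\operatorname{pred}_G(T)$ be the in-degree vector of this prediction, and let $\operatorname{in}(\pi_G)$ be the true in-degree vector.

**Lemma 3.**

(a) An acyclic orientation of $G$ is determined by its in-degree vector.

(b) $\mathsf E\,\|\operatorname{in}(\pi_G)-\operatorname{pred}_G(T)\|_1\le2n/\alpha$.

*Proof.* Part (a) is classical. Some vertex has in-degree zero, which fixes the direction of all its edges. Delete it, update the degrees and repeat.

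For (b), suppose that $w$ is smaller than $u$ and that the edge $wu$ is predicted wrongly. Then the anchor of $u$ is at most the anchor of $w$, which is smaller than $w$. So $w$ is a neighbor of $u$ lying strictly between $u$ and its anchor.

Scan the smaller neighbors of $u$ from the top. Fewer than $1/\alpha$ of them precede the first pivot in expectation. Hence fewer than $n/\alpha$ edges are wrong in expectation, and each affects two in-degrees. ∎

### B. The Sorting Code

The code takes a distribution $\mu$ and an ordered partition of the pairs into classes $E_1,\dots,E_r$, where $r\le\ell$. Let $q_j$ be the largest $p_e$ in $E_j$. Put $K_j=E_1\cup\dots\cup E_j$, with $K_0=\emptyset$, and
$$\alpha=\ell^{-5},\qquad\varepsilon=\delta/(4n\ell).$$
A subroutine call with error probability $\varepsilon$ is called *reliable*.

Let $A_j(u)$ be the number of pivots that are smaller than $u$ and joined to $u$ in $E_j$. Let $T_j=A_1+\dots+A_j$. Hats denote estimates.

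**Algorithm 1.**

1. Choose the pivots with probability $\alpha$ and sort them reliably. The gaps they define are the *buckets*.
2. For $j=1,\dots,r$ (round $j$) and for $u=1,\dots,n$, compute $\hat A_j(u)$ by Lemma 2. Use the noise bound $q_j$ and the prior $\nu_{j,u}$ defined below. Each question compares $u$ with one of its pivot neighbors in $E_j$.
3. Put each non-pivot into the bucket just above its estimated anchor in $K_r$. Sort each bucket by Lemma 1 with error $\ell^{-8}$. Together with the pivots, this gives a list of all items.
4. Run a reliable sequential test on every consecutive pair of the list. *Reject* a bucket if a test involving one of its items contradicts the list.
5. Reliably locate each item of a rejected bucket among the pivots. Reliably sort each bucket that was rejected or has gained an item. Output the resulting list.

***The priors.*** Let $\kappa$ be the distribution on $\mathbb Z^n$ whose coordinates are independent and take the value $z$ with probability proportional to $(1+|z|)^{-2}$. The constant of proportionality exceeds $1/3$, so
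$$
\log\frac1{\kappa(z)}\le2n+2\sum_u\log(1+|z_u|). \tag{3}
$$

At the start of round $j$, let $\nu_j$ be the law of the output of the following experiment, in which $\xi_1,\xi_2,\xi_3\sim\kappa$ are independent.

- Set $T'=\hat T_{j-1}+\xi_1$ and $d'=\operatorname{pred}_{K_{j-1}}(T')+\xi_2$.
- Let $o$ be the acyclic orientation of $K_{j-1}$ with in-degree vector $d'$.
- Draw $\pi'$ from $\mu$ conditioned on $\pi'_{K_{j-1}}=o$. Let $A'$ be the vector $A_j$ for the ordering $\pi'$ and the given set of pivots.
- Output $A'+\xi_3$, taking $A'=0$ if an earlier step is undefined.

Here $\xi_1$ guesses the errors of earlier rounds, and $\xi_2$ guesses what the pivots have left undetermined. The term $\xi_3$ makes the prior tolerant of errors in the current round.

The prior $\nu_{j,u}$ is the conditional law of coordinate $u$ under $\nu_j$, given that the earlier coordinates equal $\hat A_j(1),\dots,\hat A_j(u-1)$. Because of $\xi_3$, it gives probability at least $1/(3n^2)$ to each of $0,\dots,n-1$. The search restricts it to the possible values of $A_j(u)$, which can only increase their probabilities.

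**Lemma 4.** Algorithm 1 is a $\delta$-code, also under bounded noise. If $\mu(\pi)>0$, then its expected numbers of queries on $\pi$ satisfy the following bounds.

(a) Round $j$ uses at most
$$\frac1{I(q_j)}\log\frac1{\mu(\pi_{K_j}\mid\pi_{K_{j-1}})}+O(n\log\ell).$$

(b) Step 4 uses at most $\ell v_e+O(\log\ell)$ on each adjacent pair $e$.

(c) All other queries number $O(n\log\ell)$.

The proof is in Appendix B.

### C. Proof of Theorem 1

Divide $[0,c_+]$ into $\lceil\sqrt{\ell/\log\ell}\rceil$ equal intervals. Group the pairs by the interval containing $c_e$, and let $E_1,\dots,E_r$ be the nonempty groups in increasing order. Write $\gamma_j=1/I(q_j)$ and $\gamma_0=0$. Summation by parts gives
$$
S'(\mu):=\sum_j\gamma_jH(\Pi_{K_j}\mid\Pi_{K_{j-1}})=\sum_j(\gamma_j-\gamma_{j-1})H(\Pi\mid\Pi_{K_{j-1}}).
$$

Thus $S'$ is the search cost after each $c_e$ is raised to the $\gamma_j$ of its class. Raising all costs by at most $x$ raises the search cost by at most $x\log n!$. Hence $S'(\mu)\le S(\mu)+O(n\sqrt{\ell\log\ell})$.

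By Lemma 4,
$$
\mathsf E_\pi[M]\le\sum_j\gamma_j\log\frac1{\mu(\pi_{K_j}\mid\pi_{K_{j-1}})}+\ell V(\pi)+O(rn\log\ell). \tag{4}
$$
Averaging over $\mu$ proves the statement for a given distribution.

For the worst case, we choose $\mu$ so that the main term of (4) does not depend on $\pi$. Define $\Phi_r(\pi_{K_r})=\ell V(\pi)$. For $j=r,\dots,1$ and each acyclic orientation $o$ of $K_{j-1}$, define
$$
\Phi_{j-1}(o)=\gamma_j\log\sum_{o'}2^{\Phi_j(o')/\gamma_j},\qquad \mu^*(o'\mid o)=2^{(\Phi_j(o')-\Phi_{j-1}(o))/\gamma_j}.
$$
Here $o'$ ranges over the acyclic orientations of $K_j$ that extend $o$.

These conditional laws define a distribution $\mu^*$ of full support. With $\mu=\mu^*$, the main term of (4) telescopes to the constant $\Phi_0$. Averaging this identity over $\mu^*$ gives
$$\Phi_0=S'(\mu^*)+\ell V(\mu^*)\le\Lambda_\ell(P)+O\big(n\sqrt{\ell\log\ell}\big).$$

Finally, suppose that $P$ takes $r$ values. If $r\le\ell$, use the level sets of $P$ as classes, so that $S'=S$. If $r>\ell$, the bound already proved is the stronger one. ∎

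### D. Achievability in Theorem 3

Let $\deg_G(u)$ be the degree of $u$ in $G$. The next lemma is an entropy version of known bounds on the number of acyclic orientations [17]. It is proved in Appendix C.

**Lemma 5.** If $\Pi$ is uniform, then $\big|H(\Pi_G)-\sum_u\log(1+\deg_G(u))\big|\le3n$ for every graph $G$.

For uniform $\mu$, it follows that
$$
S(\mu)=\sum_u\int_0^{c_+}\log\frac{n}{1+\deg_{G_\lambda}(u)}\,d\lambda+O(n)=\sum_u\sum_kc_u^{(k)}\log\frac{k+1}k+O(n). \tag{5}
$$
Each pair is adjacent with probability $2/n$, so $V(\mu)=\frac2n\sum_ev_e$. Theorem 1 now gives the upper bound.

To obtain polynomial time, we use simpler priors. Let $\nu_{j,u}$ be an equal mixture of two uniform distributions: one on all possible values of $A_j(u)$, and one on the values compatible with $\hat A_1(u),\dots,\hat A_{j-1}(u)$. If no value is compatible, use only the first.

Write $d_j=\deg_{K_j}(u)$. Suppose that $u$ has $s$ pivot neighbors in $K_{j-1}$ and $t$ in $E_j$. Each of the latter falls in the same gap of the former as $u$ with probability $2/(s+2)$. The variables $s$ and $t$ are independent binomials, and
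$$\mathsf E[1/(s+1)]\le1/(\alpha(d_{j-1}+1)).$$
So the expected number of values compatible with the true $A_1(u),\dots,A_{j-1}(u)$ is at most $2(d_j+1)/(d_{j-1}+1)$.

The pivot order or an earlier estimate for $u$ is wrong with probability $O(\ell^{-7})$, and every value has prior probability at least $1/(2n)$. By Lemma 2 and Jensen's inequality, the search for $u$ in round $j$ costs at most
$$\gamma_j\log\frac{d_j+1}{d_{j-1}+1}+O(\log\ell)$$
in expectation. Summing over $u$ and $j$ gives (5) up to $O(n\sqrt{\ell\log\ell})$. The rest of Lemma 4 holds for any priors allowed in Lemma 2. ∎

### E. Achievability in Theorem 4

Algorithm 1 can process the classes in any order. By Lemma 4, its expected number of queries in $E_j$ is at most
$$\frac{H(\Pi_{E_j}\mid\text{orientations of the earlier classes})}{I(q_j)}+\frac{\ell a_j}{D(q_j)}+O(n\log\ell).$$

The function $f(J)=H(\Pi\mid\Pi_{\bigcup_{j\notin J}E_j})$ is nondecreasing and supermodular, with $f(\emptyset)=0$. Hence every vector $x$ with $\sum_{j\in J}x_j\ge f(J)$ for all $J$ dominates a convex combination of the $r!$ vectors of conditional entropies above [18]. We choose the order of the classes at random according to that combination. ∎

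### F. Proof of Theorem 5

We use the following result [10], [11]. If $m$ items are given with a graph that contains all their adjacent pairs, then they can be sorted with $O(m\log^4m)$ expected noiseless comparisons along its edges. We may assume that this algorithm never errs, since its output can be checked with $m-1$ comparisons.

Take the classes to partition $G$, and change Algorithm 1 in three places.

- In Step 1, sort the pivots with the algorithm just quoted. Decide each requested pair once, by a majority of $O(\ell)$ queries with error $\varepsilon/n^2$. Take an arbitrary order if the algorithm fails.
- In Step 3, reject without sorting or testing any bucket that does not form a clique of $G$ together with its bounding pivots.
- In Step 5, search only among pivot neighbors in $G$. Halt if a forbidden comparison is needed.

Appendix B shows that, except with probability $\varepsilon$, every true bucket has at most $2\ell^6$ items. On this event, admissibility makes each true bucket a clique together with its bounding pivots. Therefore consecutive pivots are joined in $G$, every true anchor identifies the true bucket, and the new rejection rule affects only buckets with wrong contents.

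On this event, if all majorities are right, Step 1 costs $O(\alpha n\ell^4\cdot\ell)=O(n)$ in expectation. The remaining cases have probability at most $2\varepsilon$, and in them Step 1 costs $O(n^2\ell)$. They add $O(n)$ to the expectation.

The proof of Lemma 4 now applies, with one more $\varepsilon$ in the error probability. An admissible $\pi$ is determined by $\pi_G$. So the proof of Theorem 1 applies as well, with the recursion taken over orientations induced by admissible orderings. ∎

## IV. Proof of Converse Results

Fix a $\delta$-code with finite expected length. Let $M_e^{\rm adj}$ be the number of queries of $e$ if $e$ is adjacent in $\Pi$, and zero otherwise. Define $M_e^{\rm far}$ in the same way for non-adjacent $e$. We bound the two kinds of queries separately. Throughout, $\theta=1/(2\ell)$.

### A. Converse: Search Cost

**Lemma 6.** For every distribution $\mu$ and every graph $G$,
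$$
\sum_{e\notin G}I(p_e)\,\mathsf E[M_e^{\rm far}]\ge H(\Pi\mid\Pi_G)-O(n\log\ell+\delta n\ell).
$$

*Proof.* Let $m=\sum_{e\notin G}\mathsf E[M_e^{\rm far}]$. We may assume $m\le c_+\log n!$, since otherwise the claim is immediate.

Consider an observer who knows $\Pi_G$ and the random bits of the code, and who sees all responses. When a pair outside $G$ is queried for the first time, the observer also receives a flag before the response. The flag is $0$ if the pair is not adjacent, and otherwise gives its true order.

By Fano's inequality, the flags and responses give the observer at least $H(\Pi\mid\Pi_G)-1-\delta\log n!$ bits of information about $\Pi$. We expand this information by the chain rule.

There are fewer than $n$ nonzero flags, and at most $m$ zero flags in expectation. Bound the conditional entropy of each flag by its cross-entropy with the distribution $(1-\theta,\theta/2,\theta/2)$. The flags then contribute at most
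$$n\log\frac2\theta+m\log\frac1{1-\theta}=O(n\log\ell).$$

Before each response, the observer knows whether the queried pair $e$ lies in $G$ and, if not, whether it is adjacent. In either of these cases its order is already known, so the response contributes nothing. Otherwise the response contributes at most the channel capacity $I(p_e)$. ∎

Apply Lemma 6 to $G_\lambda$ and integrate over $0\le\lambda\le c_+$. A pair $e$ lies outside $G_\lambda$ exactly when $\lambda<c_e$, and $c_eI(p_e)=1$. Hence
$$
\sum_e\mathsf E[M_e^{\rm far}]\ge S(\mu)-O(n\log\ell+\delta n\ell). \tag{6}
$$

### B. Converse: Verification Cost

**Lemma 7.** For every smooth $\mu$ and every set $F$ of pairs,
$$
\sum_{e\in F}\mathsf E[M_e^{\rm adj}]\ge\ell\sum_{e\in F}v_e\,\mathsf P(e\text{ is adjacent})-O(n\log\ell+\delta n\ell).
$$

*Proof.* Let $e_i$ be the $i$th adjacent pair of $\Pi$, and let $\Pi^i$ be the ordering obtained by exchanging it. Let $L_i$ be the log-likelihood ratio of the transcript under $\Pi$ against $\Pi^i$. These two orderings differ only on $e_i$, so Wald's identity gives
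$$\mathsf E[L_i\mid\Pi]=D(p_{e_i})\,\mathsf E[M^{\rm adj}_{e_i}\mid\Pi].$$
The left side of the lemma therefore equals $\mathsf E\sum_iw_iL_i$, where $w_i=v_{e_i}\mathbf 1\{e_i\in F\}=O(1)$. As for any likelihood ratio, $\mathsf E[2^{-L_i}]\le1$.

Let $Q$ be the posterior distribution of $\Pi$ at the end. Then
$$\mathsf E[Q(\Pi)]=\mathsf E\sum_\pi Q(\pi)^2\ge\big(\mathsf E\max_\pi Q(\pi)\big)^2\ge1-2\delta.$$
So the event $\mathcal E=\{Q(\Pi)\ge1/2\}$ has probability at least $1-4\delta$.

Smoothness and Bayes' rule give $Q(\Pi^i)\ge\theta\,2^{-L_i}Q(\Pi)$. Since $\sum_iQ(\Pi^i)\le1-Q(\Pi)$, we obtain
$$\mathsf E\Big[\mathbf 1_{\mathcal E}\sum_i2^{-L_i}\Big]\le\frac{4\delta}{\theta}.$$

For every real $h$ we have $L_i\ge h-2^{h-L_i}$. Use this with $h=\log(n\theta/\delta)=\ell-\log(2\ell)$ on $\mathcal E$, and with $h=0$ outside $\mathcal E$. The result is
$$
\mathsf E\sum_iw_iL_i\ge(\ell-\log(2\ell))\,\mathsf E\Big[\mathbf 1_{\mathcal E}\sum_iw_i\Big]-O(n).
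$$
Removing the indicator costs $O(\delta n\ell)$. ∎

### C. Completing the Proofs

For smooth $\mu$, adding (6) and Lemma 7 gives
$$
\mathsf E[M]\ge S(\mu)+\ell V(\mu)-O(n\log\ell+\delta n\ell). \tag{7}
$$
Together with (5), this proves the converse in Theorem 3. For Theorem 4, apply Lemma 6 with $G=\bigcup_{j\notin J}E_j$, and Lemma 7 with $F=E_j$ for each $j\in J$.

The maximizer in the definition of $\Lambda_\ell$ need not be smooth. The following lemma, proved in Appendix D, removes this difficulty.

**Lemma 8.** For every $\mu$ there is a smooth $\mu'$ with $S(\mu')+\ell V(\mu')\ge S(\mu)+\ell V(\mu)-O(n)$.

Apply Lemma 8 to a maximizer, and then apply (7) to $\mu'$. The worst-case expected length is at least the average under $\mu'$, which proves Theorem 2. ∎

## V. Concluding Remarks

For every noise profile bounded away from $0$ and $1/2$, the optimal strategy is to obtain each bit from the least noisy pairs that hold it, and then to verify the adjacent pairs. Several questions remain open.

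First, our codes use given upper bounds on the noise. We have not determined how much can be gained by learning a pair-dependent profile while sorting. Second, the codes for general distributions and for the worst case are query-optimal, but we make no claim about their running time. Third, Theorem 5 needs comparisons up to rank distance $\ell^7$, and we do not know whether the rate (1) survives when only adjacent pairs are guaranteed to be comparable.

Finally, our code applies posterior matching to one item at a time. The conjecture of [1] on posterior matching over whole permutations is not settled here.

## Appendix: Proof of Lemmas

### A. Proof of Lemma 2

We begin with a bound on the time that a drifting process spends below a level.

**Lemma 9.** Suppose that, until a stopping time, the increments $\Delta$ of a process $Z_t$ satisfy
$$|\Delta|\le\beta,\qquad \mathsf E[\Delta\mid\text{past}]\ge d>0,\qquad \mathsf E[2^{-\Delta}\mid\text{past}]\le1.$$
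Then the expected number of steps taken while $Z_t<h$ is at most $((h-Z_0)^++4\beta+2)/d$.

*Proof.* Start a phase when $Z_t<h$, and end it when $Z_t\ge h+1$. By optional stopping, a phase starting at $x$ has expected length at most $(h+1+\beta-x)/d$.

Since $2^{-Z_t}$ is a nonnegative supermartingale, a completed phase is followed by another with probability at most $1/2$. So the expected number of phases after the first is at most one. Every phase that begins after time $0$ starts at some $x\ge h-\beta$. Summing the phase lengths gives the bound. ∎

***The algorithm.*** Assume $m\ge1$. Question $i$ is "is $a\ge i$?". We also allow questions $0$ and $m+1$, which the algorithm answers correctly by itself. Start with weights $w=\nu$ and repeat the following.

1. Let $b$ be the smallest value with $w(0)+\dots+w(b)\ge1/2$. Let $L$ and $R$ be the total weights below and above $b$.
2. Ask question $b$ with probability $(1/2-R)/w(b)$, and question $b+1$ with probability $(1/2-L)/w(b)$.
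3. Multiply the weights that agree with the answer by $1-p$, multiply the others by $p$, and normalize.

Let $N_i$ be the number of "yes" answers to question $i$ minus the number of "no" answers. Stop and output $i$ as soon as $N_i\ge k$ and $N_{i+1}\le-k$. Here $k=\Theta(\log\ell)$ is chosen below.

***Drift of the true value.*** Let $Z=\log\frac{w(a)}{1-w(a)}$. Among the values other than $a$, let $s$ be the fraction of weight on the same side of the question as $a$. A right answer and a wrong answer change $Z$ by, respectively,
$$\log\frac{1-p}{p+(1-2p)s}\ge0\qquad\text{and}\qquad\log\frac{p}{1-p-(1-2p)s}\le0.$$

With noise exactly $p$, we have $\mathsf E[2^{-\Delta}]=1$. The mean increment $\varphi(s)$ is the divergence of $\mathrm{Bern}(1-p)$ from $\mathrm{Bern}(p+(1-2p)s)$. Smaller noise decreases $\mathsf E[2^{-\Delta}]$ and increases the mean increment.

The function $\varphi$ is convex and decreasing on $[0,1]$, and $\varphi(1/2)=I(p)$. So the drift is at least $I(p)$ provided that $\mathsf E[s]\le1/2$ over the choice of the question. We check this in two cases.

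If $a\ne b$, then $a$ lies on the same side of both possible questions. That side has expected weight $1/2$, so
$$\mathsf E[s]=\frac{1/2-w(a)}{1-w(a)}\le\frac12 .$$
If $a=b$, then $L^2+R^2\ge(L+R)^2/2$ gives
$$\mathsf E[s]=\frac{R(1/2-R)+L(1/2-L)}{(L+R)(1-L-R)}\le\frac12 .$$

***Length.*** By Lemma 9, the expected number of steps with $w(a)<3/4$ is at most $\log(1/\nu(a))/I(p)+O(1)$.

In every other step, $b=a$ and each of the questions $a$ and $a+1$ is asked with probability at least $1/4$. Until the algorithm stops, the right answer to one of these two leads by less than $k$. Apply Lemma 9 to each lead, multiplied by $\log\frac{1-p}p$ and observed at the times its question is asked. Each of the two questions is asked $O(k)$ times in expectation while its lead is below $k$. So these steps number $O(k)$ in expectation.

***Error.*** A wrong output requires the wrong answer to some question to lead by $k$. For each question asked, this has conditional probability at most $(p/(1-p))^k$. The expected number of questions is $O(\ell+k)$, so a suitable $k=\Theta(\log\ell)$ makes the error at most $\ell^{-8}/2$.

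Finally, halt with an arbitrary output after $C\ell^9$ steps, for a large constant $C$. By Markov's inequality, this adds at most $\ell^{-8}/2$ to the error. ∎

### B. Proof of Lemma 4

***Correctness.*** There are at most $3n$ reliable calls, so all of them are right except with probability $3n\varepsilon\le\delta/\ell$. Suppose that they are.

An accepted bucket then contains only items that belong to it, in the right order. Every misplaced item therefore lies in a rejected bucket and is placed correctly in Step 5. Every bucket that needs sorting is then sorted correctly, so the output is $\pi$.

***Exceptional events.*** The pivots are sorted wrongly with probability at most $\varepsilon$. Some true bucket has more than $2\ell^6$ items with probability at most
$$n(1-\alpha)^{2\ell^6}\le ne^{-2\ell}\le\varepsilon.$$
In these cases the expected number of queries is $O(rn\ell^9)$, which contributes $O(n)$ to the expectation. We exclude these cases from now on.

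Let $X$ be the number of items that receive a wrong estimate in some round. By Lemma 2,
$$\mathsf E[X]\le rn\ell^{-8}\le n\ell^{-7}.$$

***Part (a).*** By Lemma 2, the expected cost of round $j$ is at most
$$\frac1{I(q_j)}\,\mathsf E\sum_u\log\frac1{\nu_{j,u}(A_j(u))}+O(n\log\ell).$$
At most $X$ terms have $A_j(u)\ne\hat A_j(u)$, and each term is at most $\log(3n^2)$. The chain rule therefore gives
$$\sum_u\log\frac1{\nu_{j,u}(A_j(u))}\le\log\frac1{\nu_j(\hat A_j)}+X\log(3n^2).$$

Define
$$z_1=T_{j-1}-\hat T_{j-1},\qquad z_2=\operatorname{in}(\pi_{K_{j-1}})-\operatorname{pred}_{K_{j-1}}(T_{j-1}),\qquad z_3=\hat A_j-A_j.$$
Suppose that $\xi_1=z_1$ and $\xi_2=z_2$ in the experiment defining $\nu_j$. Then $o=\pi_{K_{j-1}}$ by Lemma 3(a). If also $\pi'_{K_j}=\pi_{K_j}$ and $\xi_3=z_3$, the output is $\hat A_j$. Hence
$$\nu_j(\hat A_j)\ge\kappa(z_1)\,\kappa(z_2)\,\kappa(z_3)\,\mu(\pi_{K_j}\mid\pi_{K_{j-1}}).$$

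The vectors $z_1$ and $z_3$ each have at most $X$ nonzero entries, all smaller than $n$ in absolute value. By (3), each contributes at most $2n+2X\log n$ to $\log(1/\nu_j(\hat A_j))$. This is $O(n)$ in expectation.

For $z_2$, we combine (3), Jensen's inequality and Lemma 3(b):
$$\mathsf E\log\frac1{\kappa(z_2)}\le2n+2n\log(1+2/\alpha)=O(n\log\ell).$$
This proves (a).

***Part (b).*** Each pair is tested at most once, and $\log(1/\varepsilon)=\ell+O(\log\ell)$.

***Part (c).*** Step 1 costs $O(\alpha n\ell)=O(n)$ in expectation.

Call a bucket *spoiled* if, after Step 3, its contents or their order are wrong. Let $B$ be the sum, over spoiled buckets, of one plus the true size plus the size after Step 3. At most $2X$ buckets have wrong contents, and they contribute $O(X\ell^6)$ to $B$. Each other bucket is spoiled with probability at most $\ell^{-8}$. Thus $\mathsf E[B]=O(n/\ell)$.

In Step 3, buckets with the right contents cost $O(\log\ell)$ per item, and the others cost $O(\ell B)$ in total.

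In Step 4, every test of a non-adjacent pair belongs to a spoiled bucket. There are at most $B$ such tests, each of expected length $O(\ell)$.

If all reliable calls are right, Step 5 touches only spoiled buckets and costs $O(\ell B)$. Otherwise it costs $O(n\ell)$, but this happens with probability at most $1/\ell$.

The total is $O(n\log\ell)$ in expectation. ∎

### C. Proof of Lemma 5

By Lemma 3(a), $\Pi_G$ takes at most $\prod_u(1+\deg_G(u))$ values. This gives the upper bound on its entropy.

For the lower bound, generate $\Pi$ by giving the items independent uniform values in $[0,1]$. Enumerate the items in a fixed order, and let $t_u$ be the number of earlier neighbors of $u$. The values of the earlier items determine the edges among them. By the chain rule, $H(\Pi_G)$ is therefore at least the sum over $u$ of the entropy of the edges from $u$ to earlier items, given those values.

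The $t_u$ neighbors cut $[0,1]$ into intervals, and these edges identify the interval containing the value of $u$. The conditional entropy is the expectation of $\log(1/x)$, where $x$ is the length of that interval. Since $\mathsf E[x]=2/(t_u+2)$, Jensen's inequality bounds it below by $\log(1+t_u)-1$.

Now average over all enumerations. Then $t_u$ is uniform on $\{0,\dots,\deg_G(u)\}$, so
$$\mathsf E\log(1+t_u)\ge\log(1+\deg_G(u))-\log e.$$
Since $1+\log e<3$, the lemma follows. ∎

### D. Proof of Lemma 8

Let $\theta=1/(2\ell)$. Independently of $\Pi\sim\mu$, draw a permutation $\tau$ of the positions with probability proportional to $\theta^{\operatorname{inv}(\tau)}$, where $\operatorname{inv}$ counts inversions. This is the Mallows distribution. Let $\mu'$ be the law of $\Pi'=\Pi\circ\tau$.

Exchanging two adjacent positions changes $\operatorname{inv}(\tau)$ by one, so $\mu'$ is smooth. The entries of the inversion table of $\tau$ are independent truncated geometric variables, so
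$$\mathsf E[\operatorname{inv}(\tau)]\le n\theta/(1-\theta)\le n/\ell.$$
Each adjacent exchange changes $V$ by $O(1)$. Hence $\ell V(\mu')\ge\ell V(\mu)-O(n)$.

Let $F$ be the set of pairs of items on which $\Pi$ and $\Pi'$ disagree, so that $|F|=\operatorname{inv}(\tau)$. Describing the size of $F$ and then listing its members gives
$$H(F)\le2\log n+2\,\mathsf E|F|\log n=O(n).$$
Given $F$, the orderings $\Pi$ and $\Pi'$ determine each other, and so do $\Pi_G$ and $\Pi'_G$ for every graph $G$. Therefore
$$
H(\Pi'\mid\Pi'_G)\ge H(\Pi'\mid\Pi'_G,F)=H(\Pi\mid\Pi_G,F)\ge H(\Pi\mid\Pi_G)-O(n).
$$
Taking $G=G_\lambda$ and integrating over $0\le\lambda\le c_+$ gives $S(\mu')\ge S(\mu)-O(n)$. ∎
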